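\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf STABILITY OF THE SCATTERING MATRIX\\
UNDER ARBITRARY TRAPPING AND ITS\\
APPLICATION TO CHAOTIC SCATTERING}\\[4mm]
{\bf Abstract}
\end{center}
\begin{quotation}\noindent
A hard Lipschitz obstacle in $\R^n$ is altered in an arbitrary way within distance $\delta$ of its boundary, and its core is replaced by any barrier of height at least $\delta^{-2}$. We bound the resulting change of the scattering matrix, in the trace norm, by a local average of the dwell time. It follows that the change is $O(k^n\delta)$ in the mean over the wave number $k$, and for most $k$, as soon as $\delta$ is below a fixed fraction of the wavelength. No assumption on trapping is made, and both powers are optimal. We also obtain a pointwise estimate for the scattering amplitude. It improves the exponent $1/4$ of Ramm and Berman to the optimal $1/2$ and gives the exact frequency dependence of their constant for star-shaped obstacles. Consequences for correlations in chaotic scattering are derived.
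\end{quotation}

\section*{1. Introduction}

A wave that hits an obstacle of complicated shape may stay near it for a long time. This is typical of ballistic mesoscopic devices and open microwave billiards, where the classical motion is often chaotic and the scattering amplitudes fluctuate rapidly with the energy and the shape [2--4]. One would like to know how much of the scattering matrix survives a small change of the scatterer.

Ramm and Berman [1] showed that, on a bounded range of wave numbers, the amplitude is stable under a displacement of a smooth boundary and under the replacement of a hard wall by a high barrier. They posed the problem of finding how the stability constant depends on the parameters, and they conjectured its high-frequency order for star-shaped obstacles.

In this paper we determine the dependence on the wave number without restricting the classical dynamics. Let $\delta$ be the width of the layer in which a Lipschitz obstacle is altered. We prove that, for $k\delta$ small, the scattering matrix changes in the trace norm by at most $Ck^n\delta/\eta$, except on a fraction $\eta$ of the wave numbers. The exceptional set is the same for all perturbations and all $\delta$. The bound has the same order as for a ball, although the obstacle may have exponentially narrow resonances and the perturbation may move many of them across the given energy. Some exceptional set is unavoidable.

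Section 2 contains the estimates, a comparison with earlier work, and the proof that the estimates are sharp. They are proved in section 3 and applied to chaotic scattering in section 4.

\section*{2. Stability Estimates for the Scattering Matrix and the Amplitude}

{\bf 1.} Let $n\ge2$, and let $D\ne\emptyset$ be an open set with $\bar D\subset B_a:=\{|x|<a\}$ and connected exterior $D':=\R^n\setminus\bar D$. It may have several components. We assume that $\Gamma:=\partial D$ is Lipschitz: in every ball of radius $r_0\le1$ centred on $\Gamma$, the set $D$ is, after a rotation, the region below the graph of a function with Lipschitz constant $L_0$. Unless stated otherwise, positive constants $c,C,c_1,C_1,\dots$ depend only on $n,a,r_0,L_0$. We take $k\ge1$; any other positive lower bound is reached by changing the unit of length.

By a potential we mean a Borel function $q:\R^n\to[0,\infty]$ such that $\{q=\infty\}$ is compact and $q$ is bounded off this set. On $\{q=\infty\}$ the Dirichlet condition is imposed. Let $d(x)$ be the signed distance to $\Gamma$, negative in $D$. The class $\Q_\delta$ consists of all potentials with
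\[
q=0\ \text{ on }\{d>\delta\},\qquad q\ge\delta^{-2}\ \text{ on }\{d<-\delta\}.\tag{1}
\]
Nothing is required in the layer $|d|\le\delta$. It may contain rough walls, screens, dust or closed cavities. The hard obstacle itself, $q=\infty$ on $\bar D$ and $q=0$ in $D'$, belongs to every $\Q_\delta$ and is denoted by $D$.

The scattering solution satisfies $(\Delta+k^2-q)u_q=0$ and
\[
u_q(x,\alpha,k)=e^{ik\alpha\cdot x}+A_q(\alpha',\alpha,k)\frac{e^{ikr}}{r^{(n-1)/2}}+o(r^{(1-n)/2}),\quad r=|x|\to\infty,\tag{2}
\]
where $\alpha'=x/r$. The scattering matrix is the unitary operator
\[
S_q(k)=I+e^{i\pi(n-1)/4}(k/2\pi)^{(n-1)/2}A_q\tag{3}
\]
in $L^2(S^{n-1})$, where $A_q$ now denotes the integral operator with kernel $A_q(\alpha',\alpha,k)$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $A^{(t)}_D$ be the amplitude of the potential $t\chi_D$. The main result of [1] is that, for $n=3$, uniformly $C^{2,\nu}$ boundaries and $k_1\le k\le k_2$,
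\[
\sup_{\alpha,\alpha'}|A^{(t_1)}_{D_1}-A^{(t_2)}_{D_2}|\le c\,\{[\min(t_1,t_2)]^{-1/4}+\rho\},\tag{4}
\]
where $\rho$ is the distance between the boundaries and $c$ depends on $k_1,k_2$ in an unspecified way.

Several related results have been obtained since. For smooth inclusions in bounded domains, the rate $t^{-1/2}$ is known for eigenvalues and resolvents [5,6]. For coercive problems in Lipschitz domains, estimates linear in the Hausdorff distance are proved in [7]. Frequency-explicit bounds for perturbations of size $O(1/k)$ of the coefficients or of the shape are given in [8,9] for nontrapping problems. Under trapping, the cut-off resolvent is $O(k^{5n/2+\epsilon})$ outside a set of wave numbers of small measure [10], and the exponent has been lowered to $2n+\epsilon$; see [11, section 2.1]. A Neumann series based on the latter bound controls deformations with $\delta\lesssim k^{-2n-2-\epsilon}$. We know of no earlier estimate that covers the whole range $\delta\lesssim1/k$ in the presence of trapping.

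{\bf 2.} Put $B:=B_{a+2}$. Let $H$ be the Dirichlet operator $-\Delta$ in $D'$, let $\mathsf E(\cdot)$ be its spectral measure, and let $R(k):=\chi_B(H-k^2-i0)^{-1}\chi_B$. Define
\[
w(k):=\frac{2k}{\pi}\Tr\im R(k)=\frac{k^{n-1}}{(2\pi)^n}\int_{S^{n-1}}\|u_D(\cdot,\alpha,k)\|^2_{L^2(B)}\,d\alpha .\tag{5}
\]
Up to normalization, this is the dwell time in $B$ summed over all channels. By the eigenfunction expansion for $H$ [12], $w$ is continuous and
\[
\int_{k_1}^{k_2}w(k)\,dk=\Tr\,\chi_B\mathsf E([k_1^2,k_2^2])\chi_B .
\]
Trapping produces very high peaks of $w$. However, the heat kernel of $H$ is dominated by the free one, so
\[
\int_0^Kw(k)\,dk\le e\Tr\,\chi_Be^{-H/K^2}\chi_B\le CK^n.\tag{6}
\]

Let
\[
\omega(k,\delta):=\sup_{q\in\Q_\delta}\|S_q(k)-S_D(k)\|_1 .
\]
Our basic estimate is that, for every $k\ge1$ and $0<\delta\le c_1/k$,
\[
\omega(k,\delta)\le C\Big\{k\delta\,w(k)+\int_{|\kappa-k|\le C_1k\delta}w(\kappa)\,d\kappa\Big\},\tag{7}
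\]
where $C_1c_1\le1/2$.

{\bf 3.} Two consequences follow at once. Integrating (7) and using (6), we get
\[
\frac1K\int_K^{2K}\omega(k,\delta)\,dk\le CK^n\delta,\qquad K\ge1,\quad 2K\delta\le c_1 .\tag{8}
\]
Next, let $w^*(k):=\sup_{0<r\le1/2}(2r)^{-1}\int_{k-r}^{k+r}w$. Then $w\le w^*$, and (7) gives $\omega(k,\delta)\le Ck\delta\,w^*(k)$. By (6) and the Hardy--Littlewood maximal inequality, the set where $w^*>\lambda$ has measure at most $CK^n/\lambda$ in $[K,2K]$. For $0<\eta<1$ put $\mathcal E_\eta:=\{k\ge1:w^*(k)>C\eta^{-1}k^{n-1}\}$ with $C$ large. Then $|\mathcal E_\eta\cap[K,2K]|\le\eta K$ for all $K\ge1$, and
\[
\omega(k,\delta)\le C\eta^{-1}k^n\delta\qquad\text{for all }k\notin\mathcal E_\eta,\quad 0<\delta\le c_1/k.\tag{9}
\]
By (3), for the same $k,\delta$ and all $q\in\Q_\delta$,
\[
\|A_q-A_D\|_{L^2(S^{n-1}\times S^{n-1})}\le C\eta^{-1}k^{(n+1)/2}\delta .\tag{10}
\]

{\bf 4.} There is also a bound for each pair of directions. If $q\in\Q_\delta$, $k\delta\le c_1$ and $\delta k^2\|R(k)\|\le c_1$, then
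\[
|A_q-A_D|(\alpha',\alpha,k)\le Ck^{(n+1)/2}\delta\,\|u_D(\cdot,\alpha,k)\|_{L^2(B)}\|u_D(\cdot,-\alpha',k)\|_{L^2(B)} .\tag{11}
\]
Fix $\chi\in C_0^\infty(B)$ equal to $1$ on $B_{a+1}$. With $u_0=e^{ik\alpha\cdot x}$ one has $u_D=(1-\chi)u_0-R(k)[\Delta,\chi]u_0$ in $B$. So each norm in (11) is at most $C(1+k\|R(k)\|)$.

Take $D_1=D$, and let $D_2$ be any compact set with $\{d<-\rho\}\subset D_2\subset\{d\le\rho\}$. These inclusions hold for two obstacles of the class considered in [1] whose boundaries are at a small Hausdorff distance $\rho$. Both potentials $t_j\chi_{D_j}$ lie in $\Q_\delta$ with $\delta=[\min(t_1,t_2)]^{-1/2}+\rho$. Since $\|R(k)\|$ is bounded on $[k_1,k_2]$, for small $\delta$ we obtain
\[
\sup_{\alpha,\alpha'}|A^{(t_1)}_{D_1}-A^{(t_2)}_{D_2}|\le C'\{[\min(t_1,t_2)]^{-1/2}+\rho\}.\tag{12}
\]
Here $C'$ and the threshold for $\delta$ depend also on $k_2$ and $\max_{[k_1,k_2]}\|R(k)\|$. This improves (4), with $D_1$ only Lipschitz and $D_2$ arbitrary.

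If $D$ is star-shaped, then $\|R(k)\|\le C/k$ ([13]; see [11, section 2.1] for all $n$). For any obstacle satisfying such a bound, (11) gives
\[
\sup_{\alpha,\alpha'}|A_q-A_D|\le Ck^{(n+1)/2}\delta,\qquad q\in\Q_\delta,\quad k\delta\le c,\tag{13}
\]
with constants depending also on the one in the resolvent bound.

{\bf 5.} These estimates are sharp. Let $\ell(k):=\liminf_{\delta\to0}\omega(k,\delta)/\delta$. We claim the following.

a) For the unit ball and all large $k$, $\liminf_{\delta\to0}\delta^{-1}\|S_q-S_D\|_1\ge ck^n$, both for the hard ball of radius $1-\delta$ and for the barrier $q=\delta^{-2}\chi_D$. Neither exponent in (12) can be raised.

b) For the unit ball and $n=2,3$, the power $k^{(n+1)/2}$ in (13) cannot be lowered, even for smooth deformations of the boundary.

c) For every obstacle with $C^\infty$ boundary there is $c_D>0$ such that $K^{-1}\int_K^{2K}\ell\,dk\ge c_DK^n$ for large $K$. Thus (8) is sharp for each such obstacle.

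d) If $n$ is odd, $\Gamma$ is $C^\infty$, and $k_0-i\mu$ is a resonance with $k_0\ge1$, then $\ell(k_0)\ge2k_0(1/(a\mu)-1)$.

\medskip
{\it Proof of the claims.} a) Let $d_l$ be the dimension of the space of spherical harmonics of degree $l$, and put $\nu=l+n/2-1$, $H_\nu=H^{(1)}_\nu$. For $0\le\nu\le k/2$ one has $|H_\nu(k)|^2\le C/k$ [14, \S13.74]. Hence, for large $k$,
\[
\Xi(k):=\sum_ld_l|H_\nu(k)|^{-2}\ge ck^n.\tag{14}
\]
For a hard ball of radius $r$, the eigenvalues of $S$ are $-\overline{H_\nu(kr)}/H_\nu(kr)$. By the Wronskian identity, their $r$-derivatives at $r=1$ have modulus $4\pi^{-1}|H_\nu(k)|^{-2}$.

Inside the barrier the radial solution is $r^{1-n/2}I_\nu(r\sqrt{\delta^{-2}-k^2})$. So the exterior radial solution satisfies $\varphi(1)=(\delta+O(\delta^2))\varphi'(1)$, which agrees to first order with $\varphi(1-\delta)=0$. In both cases, Fatou's lemma shows that the lower limit is at least $4\Xi(k)/\pi$. Since each eigenvalue moves by an amount of exact order $\delta$, the exponents in (12) are optimal.

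b) Let the boundary be $r=1+\delta h$, with $h$ smooth and $|h|\le1$. Write $u_N$ for the normal derivative of $u_D(\cdot,\alpha,k)$. Hadamard's formula [15] states that, at $\delta=0$,
\[
|\partial_\delta A(-\alpha,\alpha,k)|=\tfrac12(2\pi)^{(1-n)/2}k^{(n-3)/2}\Big|\int_\Gamma h\,u_N^2\,ds\Big| .
\]
Let $h$ approximate the sign of $\re u_N^2$ or of $\im u_N^2$. One of these choices makes the modulus of the integral at least $\frac13\int_\Gamma|u_N|^2$. The partial wave expansion and the Wronskian identity give
\[
\int_\Gamma|u_N|^2ds=\frac{4(2\pi)^n}{\pi^2|S^{n-1}|}\,k^{2-n}\,\Xi(k)\ge ck^2 .
\]

c) The dilated obstacle $(1+s)D$ belongs to $\Q_{as}$, and its scattering matrix is $S_D((1+s)k)$. Therefore
\[
\ell(k)\ge(k/a)\|S_D'(k)\|_1\ge(2\pi k/a)|\sigma'(k)|,\tag{15}
\]
where $\sigma=(2\pi i)^{-1}\log\det S_D$. By the Weyl law [16], $\sigma(k)/k^n$ tends to a nonzero limit. Integrate (15).

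d) By Lax--Phillips theory [17], $e^{2iak}S_D(k)$ is holomorphic and contractive for $\im k>0$, and $S_D(k_0+i\mu)g=0$ for some unit vector $g$. The function
\[
\phi(k)=e^{2ia(k-k_0)}(S_D(k)g,S_D(k_0)g)
\]
is bounded by $1$ in the upper half-plane, equals $1$ at $k_0$, and vanishes at $k_0+i\mu$. Schwarz's lemma gives $|\phi(k_0+iy)|\le(\mu-y)/(\mu+y)$ for $0<y<\mu$, so $|\phi'(k_0)|\ge2/\mu$. Hence $\|S_D'(k_0)\|\ge2/\mu-2a$, and (15) applies. $\square$

\medskip
\underline{Remark.} For $n=3$ and star-shaped obstacles, the order $O(k^2)$ was stated in [1], and $O(1)$ was conjectured to be optimal. Claim b) shows that the best constant valid for all small deformations has order exactly $k^2$, even for a ball. By (10), the same order holds for every obstacle in the mean square over directions, for most $k$.

Obstacles with a stable trapped ray that carries quasimodes have sequences of resonances with $\mu=O(k_0^{-N})$ for every $N$ [18]. By d), no polynomial bound then holds at all $k$, so the exceptional set in (9) cannot be dropped.

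\medskip
{\bf 6.} We collect the results.

\medskip
\underline{Theorem 1.} {\it Let $D$ be as in section 2.1. There are constants $c_1,C_1,C>0$, depending only on $n,a,r_0,L_0$, such that (7) holds for all $k\ge1$ and $0<\delta\le c_1/k$, and consequently (8)--(10) hold. If also $\delta k^2\|R(k)\|\le c_1$, then (11) holds for every $q\in\Q_\delta$. The estimates are sharp in the sense of claims a)--d).}

\medskip
It remains to prove (7) and (11).

\section*{3. Proof of the Stability Estimates (7) and (11)}

We do not expand in the perturbation. We close the system on the sphere $\partial B$ by an arbitrary self-adjoint boundary condition and compare the eigenvalue counting functions of the closed systems (Lemma 1). Varying the boundary condition recovers the singular values of $S_q-S_D$ (Lemma 2). The resulting bound involves $R(k)$, which is then controlled by $w$ (Lemma 3).

Lemma 1 combines the IMS localization formula with the transplantation of test functions used in domain perturbation theory [7,19]. Lemma 2 is modelled on Pushnitski's description of the spectral shift function and of the eigenphases through counting functions of $\re R+\tau\im R$ [20]. The difference is that our hypothesis concerns only Morse indices, so no factorization or sign of the perturbation is needed. Lemma 3 is a quasimode counting argument in the spirit of [18].

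\medskip
{\bf 1.} {\it Reduction to the ball.} Let $\Sigma=\partial B$, $b=a+2$, and let $\gamma$ be the trace on $\Sigma$. Let $V_q$ be the closure in $H^1(B)$ of the smooth functions that vanish near $\{q=\infty\}$, and put
\[
h_q[u]=\int_B|\nabla u|^2+\int_{\{q<\infty\}}q|u|^2 .
\]
Forms on $V_q$ are identified with operators $V_q\to V_q^*$. A scalar added to a form means that multiple of the $L^2(B)$ product.

The outgoing Dirichlet-to-Neumann map $\Lambda$ on $\Sigma$ acts on harmonics of degree $l$ as multiplication by $\Lambda_l=\phi_l'(b)/\phi_l(b)$, where $\phi_l(r)=r^{1-n/2}H_\nu(kr)$. One has
\[
\re\Lambda_l\le0,\qquad \im\Lambda_l=\frac{2}{\pi b\,|H_\nu(kb)|^{2}}>0,
\]
and $\im\Lambda_l$ decays faster than exponentially in $l$. Put
\[
Z=(\im\Lambda)^{1/2}\gamma,\qquad X_q(E)=h_q-E-\gamma^*(\re\Lambda)\gamma,\qquad \A_q=X_q(k^2)-iZ^*Z .
\]
The operator $Z$ is Hilbert--Schmidt, and $\A_q$ is Fredholm of index zero. Taking imaginary parts shows that $\A_q$ and $\A_q^*$ have the same kernel
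\[
\mathcal N_q=\{u:X_q(k^2)u=0,\ \gamma u=0\}.
\]
By unique continuation, $\mathcal N_D=0$. If $q$ has closed cavities, $\mathcal N_q$ may be nontrivial. Let $V_q^\perp$ be its $L^2$-orthogonal complement in $V_q$. Then $\A_q$ is invertible on $V_q^\perp$, and $\A_q^{-1}$ will denote this inverse.

Problem (2) is equivalent to
\[
\A_qu_q=\gamma^*\varphi_\alpha,\qquad \varphi_\alpha:=(\partial_r-\Lambda)e^{ik\alpha\cdot x}|_\Sigma .
\]
Also $R(k)$ is $\A_D^{-1}$ regarded as an operator in $L^2(B\cap D')$. Green's formula and the symmetry of $\Lambda$ give, with a constant $c_n$ depending only on $n$,
\[
(A_q-A_D)(\alpha',\alpha,k)=c_nk^{(n-3)/2}\int_\Sigma\varphi_{-\alpha'}\;\gamma(\A_q^{-1}-\A_D^{-1})\gamma^*\varphi_\alpha\,ds.\tag{16}
\]

Near $\Sigma$, write a solution as $\sum_l(a_l\bar\phi_l+b_l\phi_l)$, where $a_l,b_l$ are harmonics of degree $l$. Put
\[
f=\sum_l(\im\Lambda_l)^{1/2}\bar\phi_l(b)a_l,\qquad g=\sum_l(\im\Lambda_l)^{1/2}\phi_l(b)b_l .
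\]
Then $\A_qu=-2iZ^*f$ and $Zu=f+g$, so $g=-s_qf$ with $s_q:=I+2iZ\A_q^{-1}Z^*$. Since $|\phi_l(b)|^2\im\Lambda_l$ does not depend on $l$,
\[
S_q=U_1s_qU_2,\tag{17}
\]
where $U_1,U_2$ are unitary and independent of $q$. This is the effective Hamiltonian formula of Mahaux and Weidenm\"uller [21].

\medskip
{\bf 2.} {\it Comparison of the closed systems.} The Morse index $\ind P$ of a Hermitian form $P$ is the largest dimension of a subspace on which $P$ is negative definite.

\medskip
\underline{Lemma 1.} {\it There are $C_0,\delta_0>0$ with the following property. If $\delta\le\delta_0$, $q,q'\in\Q_\delta$, $0\le E\le\frac34\delta^{-2}$, and $\beta$ is any bounded Hermitian form on $H^{1/2}(\Sigma)$, then}
\[
\ind\big(h_q-E+\gamma^*\beta\gamma\big)\le\ind\big(h_{q'}-E-C_0\delta(1+E)+\gamma^*\beta\gamma\big).
\]

{\it Proof.} It suffices to construct a linear map $J:V_q\to V_{q'}$ with $\gamma Ju=\gamma u$ and
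\[
h_{q'}[Ju]-(E+C_0\delta(1+E))\|Ju\|^2\le h_q[u]-E\|u\|^2.\tag{18}
\]
Indeed, such a map is injective on every negative subspace and takes it to a negative subspace.

First we remove the barrier. Put $\vartheta=\min\{\pi/2,(2\delta)^{-1}(-d-\delta)_+\}$ and $v=u\cos\vartheta$. Then $v=0$ on $\{d\le-5\delta\}$. The identity
\[
|\nabla(u\cos\vartheta)|^2+|\nabla(u\sin\vartheta)|^2=|\nabla u|^2+|\nabla\vartheta|^2|u|^2
\]
gives
\[
\begin{aligned}
\|\nabla v\|^2-E\|v\|^2&\le\|\nabla u\|^2-E\|u\|^2+\int_{d<-\delta}\Big(\frac1{4\delta^2}+E\Big)|u|^2\\
&\le h_q[u]-E\|u\|^2 .
\end{aligned}\tag{19}
\]
The last step uses (1) and the fact that $u=0$ a.e. on $\{q=\infty\}$.

Next we push $v$ outward. Cover $\Gamma$ by finitely many balls of radius $r_0/8$ centred on $\Gamma$, and let $e_j$ be the upward direction of the graph in the $j$-th ball. In the doubled ball, $d$ is the signed distance to that graph. The cones of slope $L_0$ with vertex on the graph stay on one side of it, so there $e_j\cdot\nabla d\ge c_0:=(1+L_0^2)^{-1/2}$ a.e.

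Choose smooth $\psi_j\ge0$, supported in the doubled balls, with $\sum\psi_j\ge1$ on $\{|d|\le r_0/16\}$. Let $\Phi_s$ be the flow of the field $\sum\psi_je_j$. Along this flow $d$ is nondecreasing, and it grows at rate at least $c_0$ while $|d|\le r_0/16$. This holds for almost every trajectory, and hence for all by continuity. So, for small $\delta$, the diffeomorphism $\Phi=\Phi_{-7\delta/c_0}$ satisfies
\[
d(x)\le2\delta\ \Longrightarrow\ d(\Phi(x))\le-5\delta .
\]
Moreover $\|D\Phi-I\|\le C\delta$, and $\Phi$ is the identity outside $B_{a+1}$.

Let $z=v\circ\Phi$ and $m=(1+C\delta\chi)^{-1}$, with $\chi\ge0$ as in section 2.4. For $C$ large, a change of variables gives $\int m^2|\nabla z|^2\le\|\nabla v\|^2$. Put $Ju=mz$. Integration by parts yields
\[
\|\nabla Ju\|^2=\int m^2|\nabla z|^2-\int m\,\Delta m\,|z|^2\le\|\nabla v\|^2+C\delta\|v\|^2 .
\]
Also $\|Ju\|^2\ge(1-C\delta)\|v\|^2$. The function $Ju$ equals $u$ near $\Sigma$ and vanishes on $\{d\le2\delta\}$. Hence $Ju\in V_{q'}$ and $h_{q'}[Ju]=\|\nabla Ju\|^2$. Together with (19), this proves (18). $\square$

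\medskip
{\bf 3.} {\it From Morse indices to the scattering matrix.} For a compact operator $T$, let $N(s;T)$ be the number of its singular values greater than $s$. We use Ky Fan's inequality
\[
N(s_1+s_2;T_1+T_2)\le N(s_1;T_1)+N(s_2;T_2).
\]

The next lemma is abstract and has finitely many channels. For $j=0,1$, let $V_j$ be a Hilbert space compactly and densely embedded in a Hilbert space $\mathcal H_j$. Let $X_j$ be a bounded Hermitian form on $V_j$ that becomes coercive after adding a multiple of $\|\cdot\|^2_{\mathcal H_j}$. Bounded maps $V_j\to\mathbb C^p$ are given, and both are denoted by $Z$. Let $\iota:V_0\to\mathcal H_0$ be the embedding.

\medskip
\underline{Lemma 2.} {\it Suppose that $X_0$ is invertible. Put $M=ZX_0^{-1}Z^*$ and $Y_j=X_j+Z^*MZ$, and suppose that $Y_1$ is invertible. Suppose also that, for some $\eps>0$ and every Hermitian matrix $T$,
\[
\ind(X_0+\eps+Z^*TZ)\le\ind(X_1+Z^*TZ)\le\ind(X_0-\eps+Z^*TZ).\tag{20}
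\]
Then the operators $\A_j=X_j-iZ^*Z$ are invertible. With $s_j=I+2iZ\A_j^{-1}Z^*$ and $R=\iota\A_0^{-1}\iota^*$,
\[
\|s_1-s_0\|_1\le8N(1/(2\eps);R)+16\,\eps\Tr\im R.\tag{21}
\]
If $\eps\|R\|\le1/4$, then for all $f,g\in\mathbb C^p$}
\[
|((s_1-s_0)f,g)|\le4\eps\,\|\iota\A_0^{-1}Z^*f\|\,\|\iota(\A_0^*)^{-1}Z^*g\|.\tag{22}
\]

{\it Proof.} Let $P$ be an invertible Hermitian form of finite index, and let $G=ZP^{-1}Z^*$. If $\zeta$ is a matrix and $I-G\zeta$ is invertible, then
\[
(P-Z^*\zeta Z)^{-1}=P^{-1}+P^{-1}Z^*\zeta(I-G\zeta)^{-1}ZP^{-1}.\tag{23}
\]
If $T$ is Hermitian and invertible, completing the square in two ways in the form $\left(\begin{smallmatrix}P&Z^*\\Z&T\end{smallmatrix}\right)$ gives
\[
\ind(P-Z^*T^{-1}Z)=\ind P+\ind(T-G)-\ind T.\tag{24}
\]

Apply (23) to $P=X_0$, with $\zeta=i$ and with $\zeta=-M$. We find that $\A_0$ and $Y_0$ are invertible. Put $\Psi=\iota\A_0^{-1}Z^*$, $\Psi_0=\iota Y_0^{-1}Z^*$ and $G_j=ZY_j^{-1}Z^*$. The same formula gives
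\[
\begin{gathered}
s_0=(I+iM)(I-iM)^{-1},\qquad G_0=M(I+M^2)^{-1},\\
\iota Y_0^{-1}\iota^*=\re R,\qquad \im R=\Psi\Psi^*,\\
\Psi=\Psi_0(I+iM),\qquad \iota(\A_0^*)^{-1}Z^*=\Psi s_0^* .
\end{gathered}\tag{25}
\]

Define the Hermitian matrix
\[
F=(I-iM)(G_1-G_0)(I+iM).
\]
We have $\A_j=Y_j-Z^*\zeta Z$ with $\zeta=M+i=i(I-iM)$, and
\[
I-\zeta G_0=(I+iM)^{-1},\qquad I-\zeta G_1=(I-iF)(I+iM)^{-1}.
\]
So $\A_1$ is invertible by (23), and
\[
Z(\A_1^{-1}-\A_0^{-1})Z^*=(I-G_0\zeta)^{-1}(G_1-G_0)(I-\zeta G_1)^{-1}.
\]
This means that
\[
s_1-s_0=2i\,s_0F(I-iF)^{-1}.\tag{26}
\]

{\it Proof of (21).} For real $\tau\ne0$ such that $M+\tau$ is invertible, put
\[
T_\tau=G_0+\tau(I+M^2)^{-1}=(M+\tau)(I+M^2)^{-1},\qquad W_j(\tau)=Y_j-Z^*T_\tau^{-1}Z .
\]
The matrices $T_\tau-G_1$ and $T_\tau-G_0$ are congruent to $\tau I-F$ and $\tau I$, respectively. By (24), the difference $\xi(\tau):=\ind W_1(\tau)-\ind W_0(\tau)$ equals
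\[
\ind Y_1-\ind Y_0+\ind(\tau I-F)-\ind(\tau I).
\]
For $\tau>0$, the number $\xi(\tau)-\xi(-\tau)$ therefore counts the eigenvalues of $F$ in $(-\infty,-\tau]\cup(\tau,\infty)$. Hence
\[
N(\tau;F)\le|\xi(\tau)|+|\xi(-\tau)| .
\]

By (20), $|\xi(\tau)|$ does not exceed the number of eigenvalues in $[-\eps,\eps]$ of the self-adjoint operator defined by $W_0(\tau)$. By (23) and (25), the inverse of that operator is
\[
\re R+\Psi_0(T_\tau-G_0)^{-1}\Psi_0^*=\re R+\tau^{-1}\im R .
\]
We must count its eigenvalues of modulus at least $1/\eps$. Ky Fan's inequality gives
\[
|\xi(\tau)|\le N\Big(\frac1{2\eps};\re R\Big)+N\Big(\frac{|\tau|}{4\eps};\im R\Big)\le2N\Big(\frac1{2\eps};R\Big)+N\Big(\frac{|\tau|}{4\eps};\im R\Big).
\]
By (26), the singular values of $s_1-s_0$ are $2|\lambda|(1+\lambda^2)^{-1/2}$, where $\lambda$ runs over the eigenvalues of $F$. Thus
\[
\|s_1-s_0\|_1=\int_0^\infty N(\tau;F)\frac{2\,d\tau}{(1+\tau^2)^{3/2}} .
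\]
The weight is at most $2$ and has integral $2$, while $\int_0^\infty N(\tau/(4\eps);\im R)\,d\tau=4\eps\Tr\im R$. This proves (21).

{\it Proof of (22).} Now $\|\re R\|\le1/(4\eps)$, so $Y_0$ has no eigenvalue in $[-\eps,\eps]$. By (20) with $T=M$, the forms $Y_0\pm\eps$ and $Y_1$ have the same index. Put $G_\pm=Z(Y_0\mp\eps)^{-1}Z^*$. Then (20) and (24) give, for every invertible Hermitian $T$,
\[
\ind(T-G_-)\le\ind(T-G_1)\le\ind(T-G_+).
\]
Take $T=G_++\theta I$ and then $T=G_1+\theta I$, and let $\theta\downarrow0$. We obtain $G_-\le G_1\le G_+$. Since
\[
G_\pm-G_0=\pm\eps\Psi_0^*(I\mp\eps\re R)^{-1}\Psi_0,
\]
it follows that $-Q\le F\le Q$, where $Q=\frac43\eps\Psi^*\Psi$. By (25), $\|Q\|\le\frac43\eps\|R\|\le\frac13$.

Write $F=Q^{1/2}\Theta Q^{1/2}$ with $\|\Theta\|\le1$. Then
\[
F(I-iF)^{-1}=Q^{1/2}\,\Theta(I-iQ\Theta)^{-1}\,Q^{1/2},
\]
and the middle factor has norm at most $3/2$. By (26),
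\[
|((s_1-s_0)f,g)|\le4\eps\|\Psi f\|\,\|\Psi s_0^*g\|,
\]
which is (22). $\square$

\medskip
{\bf 4.} {\it Large singular values of the resolvent.}

\medskip
\underline{Lemma 3.} {\it If $k\ge1$ and $0<\eps\le ck$, then}
\[
N(1/\eps;R(k))\le C\int_{|\kappa-k|\le C\eps/k}w(\kappa)\,d\kappa .
\]

{\it Proof.} Let $R_0(\kappa)=(-\Delta-\kappa^2)^{-1}$ be the free resolvent. For $\im\kappa\ge0$ and $|\kappa|\ge1$, its norm from $L^2(B)$ to $H^j(B)$ is at most $C|\kappa|^{j-1}$, $j=0,1,2$ [22]. The homogeneity of its kernel gives
\[
\kappa\,\partial_\kappa R_0=(n-2)R_0+\sum_i[x_i,\partial_iR_0].
\]
So $\partial_\kappa R_0$ obeys the same bound for $j=0,1$.

Write $\|\cdot\|_B$ for the norm of $L^2(B)$. There is a subspace of $L^2(B\cap D')$, of dimension $N(1/\eps;R(k))$, on which $\|f\|\le\eps\|R(k)f\|$. For $f$ in it, let $v=(H-k^2-i0)^{-1}f$. Then
\[
(1-\chi)v=R_0(k)f_0,\qquad f_0=(1-\chi)f+[\Delta,\chi]v .
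\]
The function $f_0$ is supported in $\bar B$, and Caccioppoli's inequality gives $\|f_0\|\le Ck\|v\|_B$.

Let $z=\sqrt{k^2+i\eps}$, $\im z>0$, and put $y=(R_0(z)-R_0(k))f_0$. Since $|z-k|\le\eps/k$,
\[
\|y\|_B\le C(\eps/k)\|v\|_B,\qquad\|y\|_{H^1(B)}\le C\eps\|v\|_B .
\]
The function $\tilde v=v+(1-\chi)y$ equals $R_0(z)f_0$ outside $B$, so it belongs to the domain of $H$. Using $(-\Delta-z^2)y=i\eps(1-\chi)v$, we find
\[
(H-z^2)\tilde v=f-i\eps\big(1-(1-\chi)^2\big)v+[\Delta,\chi]y .
\]
The right-hand side has norm at most $C\eps\|v\|_B$.

By the spectral theorem, $\|\tilde v\|\le C\|v\|_B$. Likewise, for $\mathcal I=[k^2-C'\eps,k^2+C'\eps]$ with $C'$ large,
\[
\|\tilde v-\mathsf E(\mathcal I)\tilde v\|\le\tfrac14\|v\|_B .
\]
If $c$ is small, then $\mathcal I\subset(0,\infty)$ and $\|\tilde v\|_B\ge\frac12\|v\|_B$. Therefore the linear map $f\mapsto\tilde v$ is injective, and
\[
\|\chi_B\mathsf E(\mathcal I)\tilde v\|\ge\tfrac14\|v\|_B\ge c'\|\tilde v\| .
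\]
Summing over an orthonormal basis of its range, we get
\[
c'^2N(1/\eps;R(k))\le\|\chi_B\mathsf E(\mathcal I)\|_2^2=\int_{\kappa^2\in\mathcal I}w(\kappa)\,d\kappa.\qquad\square
\]

{\bf 5.} {\it End of the proof.} Fix $k\ge1$ and $q\in\Q_\delta$ with $k\delta\le c_1$, where $c_1$ is small. Put $\eps=(2+3C_0)\delta k^2$. Let $Z_L$ be $Z$ followed by the projection onto the harmonics of degree at most $L$.

For each $L\ge1$ we choose two numbers $E_L,E_L'$ within $\delta/L$ of $k^2$. First choose $E_L$ so that $X_0:=X_D(E_L)$ is invertible. Then, with $M=Z_LX_0^{-1}Z_L^*$, choose $E_L'$ so that $X_q(E'_L)+Z_L^*MZ_L$ is invertible. Each choice only has to avoid a discrete spectrum. Put $X_1:=X_q(E_L')$.

Apply Lemma 1 to the pair $(q,D)$ at the energy $E_L'$, and to the pair $(D,q)$ at the energy $E_L-\eps$. This gives (20), with $Z_L$ in place of $Z$. So Lemma 2 applies.

As $L\to\infty$, $Z_L\to Z$ in the Hilbert--Schmidt norm, and the forms $X_j-iZ_L^*Z_L$ converge in norm to $\A_D$ and $\A_q$. The form $X_1-iZ_L^*Z_L$ is block diagonal with respect to $V_q=\mathcal N_q\oplus V_q^\perp$, and $\gamma$ vanishes on $\mathcal N_q$. Only the block on $V_q^\perp$ therefore enters $s_1$, and on that block the limit is invertible. Hence $s_1-s_0\to s_q-s_D$ in the trace norm, $R\to R(k)$ in the operator norm, and $\Tr\im R=\|\Psi\|_2^2\to\Tr\im R(k)$. By (17) and (21),
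\[
\|S_q-S_D\|_1\le8N(1/(4\eps);R(k))+16\,\eps\Tr\im R(k).
\]
Lemma 3, applied with $4\eps$, and definition (5) now give (7).

Suppose in addition that $\delta k^2\|R(k)\|\le c_1$. For $c_1$ small we have $\eps\|R(k)\|\le1/5$, so (22) applies for large $L$. Let $\varphi,\psi$ be finite sums of spherical harmonics, and take $f=(\im\Lambda)^{-1/2}\varphi$, $g=(\im\Lambda)^{-1/2}\psi$. In the limit we obtain
\[
|(\gamma(\A_q^{-1}-\A_D^{-1})\gamma^*\varphi,\psi)|\le2\eps\,\|\A_D^{-1}\gamma^*\varphi\|_B\,\|(\A_D^*)^{-1}\gamma^*\psi\|_B .
\]
By density, this holds for all $\varphi,\psi\in L^2(\Sigma)$. Take $\varphi=\varphi_\alpha$ and $\psi=\overline{\varphi_{-\alpha'}}$. Then
\[
\A_D^{-1}\gamma^*\varphi=u_D(\cdot,\alpha,k),\qquad(\A_D^*)^{-1}\gamma^*\psi=\overline{u_D(\cdot,-\alpha',k)},
\]
and (16) gives (11). Theorem 1 is proved.

\section*{4. Applications to Chaotic Scattering}

In Ericson's theory [3], amplitudes stay correlated when the energy changes by less than a resonance width. For a chaotic repeller, this width is related to the classical escape rate [2,4]. Ramm and Berman observed that their region of stability could not be compared with this regime, because the constant in (4) was not known. Later, random matrix theory showed that the time-delay matrix sets the scale of the parametric derivatives of $S$ [23], and the decay of correlations under a change of shape was measured in microwave cavities [24].

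Estimate (7) is a deterministic counterpart of the link between time delay and sensitivity. It holds for each individual obstacle and for finite perturbations. We give three consequences in which no resonance width appears.

{\it Correlation in the shape.} The scattering matrices are unitary, so $\|S_q-S_D\|_2^2\le2\|S_q-S_D\|_1$. By (3) and (8),
\[
\frac1K\int_K^{2K}\sup_{q\in\Q_\delta}\iint|A_q-A_D|^2\,d\alpha\,d\alpha'\,dk\le CK\delta .\tag{27}
\]
In this mean square sense, the amplitudes stay close until the perturbation reaches a fixed fraction of the wavelength. This is so whether the trapped motion is chaotic, regular or mixed.

{\it Correlation in the energy.} A dilation of $D$ is equivalent to a change of $k$. So (9) gives
\[
\|S_D(k+h)-S_D(k)\|_1\le C\eta^{-1}k^{n-1}h,\qquad k\notin\mathcal E_\eta,\quad0<h\le c.\tag{28}
\]
At most $Ck^{n-1}h/(\eta s)$ singular values of this difference exceed $s$. The number of open channels is of order $k^{n-1}$. Hence resonances narrower than $h$, however numerous, can change $S$ substantially in only a fraction $O(h/\eta)$ of the channels.

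{\it Transmission and cross sections.} For orthogonal projections $P_1,P_2$ onto groups of channels, with $P_1$ of finite rank, the total transmission probability $\Tr(P_2S_qP_1S_q^*)$ differs from its value for $D$ by at most $2\omega(k,\delta)$. The total cross section, integrated over the incident directions, is
\[
\iint|A_q|^2d\alpha\,d\alpha'=2(2\pi/k)^{n-1}\re\Tr(I-S_q).
\]
For $k\notin\mathcal E_\eta$ it therefore changes by at most $C\eta^{-1}k\delta$. Frequency-averaged bounds for the size of the cross section of a Lipschitz obstacle were obtained in [25].

Two questions are left open. Under trapping, we have found the optimal power of $k$ for the trace norm, but not for the supremum of $|A_q-A_D|$ over directions. Also, Lemma 1 relies on the Dirichlet condition and on $q\ge0$, so Neumann obstacles are not covered.

\section*{References}
\begin{enumerate}\setlength{\itemsep}{0pt}
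\item A.G. Ramm, G.P. Berman, Stability estimate in scattering theory and its application to mesoscopic systems and quantum chaos, arXiv preprint, January 1994.
\item U. Smilansky, in: Chaos and Quantum Physics, Les Houches, North-Holland, 1991.
\item T. Ericson, Phys. Rev. Lett., 5 (1960) 430.
\item P. Gaspard, S.A. Rice, J. Chem. Phys., 90 (1989) 2225.
\item V. Bruneau, G. Carbou, Asymptot. Anal., 29 (2002) 91.
\item I.C. Agbanusi, Pseudo-differential operators, transmission problems and the large coupling limit, arXiv:1509.08363.
\item G. Savar\'e, G. Schimperna, J. Math. Pures Appl., 81 (2002) 1071.
\item E.A. Spence, J. Wunsch, SIAM/ASA J. Uncertain. Quantif., 11 (2023) 567.
\item R. Hiptmair, Ch. Schwab, E.A. Spence, Frequency-explicit shape holomorphy in uncertainty quantification for acoustic scattering, arXiv:2408.01194.
\item D. Lafontaine, E.A. Spence, J. Wunsch, Comm. Pure Appl. Math., 74 (2021) 2025.
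\item S.N. Chandler-Wilde, S. Sadeghi, Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates, arXiv:2601.19456.
\item C.H. Wilcox, Scattering Theory for the d'Alembert Equation in Exterior Domains, Lecture Notes in Math. 442, Springer, 1975.
\item S.N. Chandler-Wilde, P. Monk, SIAM J. Math. Anal., 39 (2008) 1428.
\item G.N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.
\item A. Kirsch, Inverse Problems, 9 (1993) 81; D. Colton, R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 2nd ed., Springer, 1998, Chapter 5.
\item R.B. Melrose, Comm. Partial Differential Equations, 13 (1988) 1431; T. Christiansen, ibid., 23 (1998) 933.
\item P.D. Lax, R.S. Phillips, Scattering Theory, Academic Press, 1967, Chapters III and V.
\item S.-H. Tang, M. Zworski, Math. Res. Lett., 5 (1998) 261; P. Stefanov, Duke Math. J., 99 (1999) 75.
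\item V.I. Burenkov, P.D. Lamberti, J. Differential Equations, 233 (2007) 345.
\item A. Pushnitski, St. Petersburg Math. J., 9 (1998) 1181; J. Funct. Anal., 183 (2001) 269.
\item C. Mahaux, H.A. Weidenm\"uller, Shell-Model Approach to Nuclear Reactions, North-Holland, 1969.
\item S. Agmon, Ann. Scuola Norm. Sup. Pisa (IV), 2 (1975) 151, Appendix A.
\item P.W. Brouwer, K.M. Frahm, C.W.J. Beenakker, Phys. Rev. Lett., 78 (1997) 4737.
\item R. Sch\"afer, T. Gorin, T.H. Seligman, H.-J. St\"ockmann, New J. Phys., 7 (2005) 152.
\item E. Lakshtanov, B. Vainberg, A priori estimates for high frequency scattering by obstacles of arbitrary shape, arXiv:1011.5261.
\end{enumerate}
\end{document}
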